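# Certifying fidelity with the quantum volume test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum volume test certifies fidelity with no assumption on the transpiler or on the noise in state preparation, provided that the last single-qubit rotations are withheld from the device and performed, with the measurement, by the tester. At large width, for almost every square model circuit, every state of fidelity $F$ has heavy output probability $h$ satisfying $F\le(2h-1)/\ln2\le(1+2F)/3$, up to a vanishing error. Both bounds are attained, and passing the threshold $2/3$ certifies $F\ge0.22$. Withholding $s$ more layers narrows the interval to $O((2/5)^s)$. We also show that, under gate-independent noise of any strength and with arbitrary correlations between layers, the mean heavy output probability can be measured in polynomial time using Clifford circuits.

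---

The quantum volume of Cross, Bishop, Sheldon, Nation, and Gambetta [1] is a widely used figure of merit for quantum computers. A device earns volume $2^m$ by running random circuits of width and depth $m$ and returning a heavy output [2] more than two-thirds of the time. The protocol leaves two matters unresolved. It relies on the transpiler trying in good faith to implement the circuit, and scoring it takes exponential classical time.

The meaning of a pass has so far been read from noise models. Under global depolarizing noise, the threshold corresponds to fidelity $1/(3\ln2)\approx0.48$ [3,4]. Simulations suggest the same relation for some other errors [5], and sufficiently weak local unital noise is known to act like global depolarizing noise [6]. For the related cross-entropy score, however, agreement with fidelity can fail [7,8]. What does a pass prove when nothing is assumed about the errors? We answer this question exactly in the limit of large width, by finding the observable that the test measures.

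Let $D=2^m$. A *layer* pairs the $m$ qubits uniformly at random, leaving one idle if $m$ is odd, and applies an independent Haar-random SU(4) gate to each pair. A *model circuit* of depth $d$ consists of $d$ independent layers. We take any $d\ge m$, which includes the square circuits that define quantum volume. Fix $s\ge0$ and write

$$C=VWU, \tag{1}$$

where $U$ is the first $d-s$ layers, $W$ is the last $s$ layers, and $V$ is a product of independent Haar-random single-qubit gates. Each factor of $V$ can be absorbed into the last gate on its qubit. Thus $C$ is an ordinary model circuit, except in the event, of probability at most $m^{1-d}$, that some qubit is always idle.

The ideal distribution is $p_C(x)=|\langle x|C|0\rangle|^2$. The heavy set $H_C$ consists of the strings for which $p_C(x)$ exceeds the median $p_{med}$ of these $D$ numbers. Some part of $C$ must be withheld from an untrusted device. One that knows all of $C$ can prepare the least likely heavy string as a basis state, and so score perfectly with fidelity at most $1/|H_C|$.

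We therefore give the device only $U$. It returns an arbitrary $m$-qubit state $\rho$, using any amount of computation. The tester draws $V$ and $W$, applies $VW$ without error, and measures. The heavy output probability is

$$h=\mathbb E_{V,W}\sum_{x\in H_C}\langle x|VW\rho W^\dagger V^\dagger|x\rangle=\operatorname{Tr}(\rho\,\Omega_U), \tag{2}$$

which defines the *test operator* $\Omega_U$. For $s=0$ the tester makes only single-qubit measurements. Let $|\psi\rangle=U|0\rangle$, $\psi=|\psi\rangle\langle\psi|$, and $F=\langle\psi|\rho|\psi\rangle$. Write $|P|$ for the weight of a Pauli string $P$ and $\|\cdot\|$ for the operator norm. Define

$$\lambda_0=\tfrac13,\qquad \lambda_{s+1}=\tfrac15\left(2\lambda_s+3\lambda_s^2\right). \tag{3}$$

**Theorem 1.** *For each fixed $s$,*

$$\lim_{\ell\to\infty}\limsup_{m\to\infty}\ \mathbb E_U\Big\|\Omega_U-\frac I2-\frac{\ln2}{2}\sum_{|P|\le\ell}\lambda_s^{|P|}P\psi P\Big\|=0. \tag{4}$$

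*Moreover, there is a sequence $\epsilon_m\to0$ such that, with probability at least $1-\epsilon_m$ over $U$, every state $\rho$ satisfies*

$$F-\epsilon_m\le\frac{2h-1}{\ln2}\le F+\lambda_s(1-F)+\epsilon_m. \tag{5}$$

*Each bound is attained asymptotically, at every value of $F$.*

The bounds are affine in the bounded quantities $h$ and $F$. They therefore also hold, up to $o(1)$, for the averages over circuits reported in an experiment, whatever strategy $U\mapsto\rho$ the device uses. For $s=0$,

$$h>\frac23\quad\Longrightarrow\quad F\ge\frac1{2\ln2}-\frac12-o(1)\approx0.221. \tag{6}$$

The good-faith requirement on the transpiler is thus enforced by the test itself. Conversely, any fixed fidelity above $1/(3\ln2)$ passes, whatever form the errors take.

Table I shows the gain from withholding more layers. Equation (3) gives $\lambda_s\le\frac13(3/5)^s$, and then

$$\lambda_s=\tfrac13(2/5)^s\prod_{j<s}\left(1+\tfrac32\lambda_j\right)\le\tfrac13e^{5/4}(2/5)^s.$$

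For any fixed $\epsilon$, counting heavy outputs therefore estimates the fidelity of an arbitrary state to accuracy $\epsilon$ from $O(\epsilon^{-2})$ copies. The measurement circuit has depth $\log_{5/2}(1/\epsilon)+O(1)$, independent of $m$.

| Withheld layers $s$ | $\lambda_s$ | Largest $h$ at $F=0$ | Fidelity certified by $h>2/3$ |
|---|---|---|---|
| 0 | $1/3$ | 0.616 | 0.221 |
| 1 | $1/5$ | 0.569 | 0.351 |
| 2 | $13/125$ | 0.536 | 0.421 |
| $\to\infty$ | $0$ | 0.500 | 0.481 |

*Table I. Large-width values obtained from Eq. (5).*

Theorem 1 comes from a law for the whole distribution of the score $z=Dp_C(x)$ of the observed string. Let $\chi=\mathbb Ez-1$ be the linear cross-entropy score.

**Theorem 2.** *Let $s=0$. There is a sequence $\epsilon_m\to0$ such that, with probability at least $1-\epsilon_m$ over $U$, every state $\rho$ satisfies*

$$\sup_{t\ge0}\big|\Pr[z>t]-(1+\chi t)e^{-t}\big|\le\epsilon_m,\qquad \Big|h-\frac{1+\chi\ln2}{2}\Big|\le\epsilon_m,\qquad \operatorname{Var}z\le2+\epsilon_m. \tag{7}$$

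The first law is the one predicted by global depolarizing noise, and it has been used to check that model against data [9]. Theorem 2 shows that it holds for every state once the measurement basis is random. Agreement with it says nothing about the kind of noise present.

These results also bear on state certification. The mean and variance of $z$ have degree at most three in each factor of $V$ and in its conjugate. They are unchanged when those factors are random Clifford gates, which form a 3-design [10]. Random Pauli measurements on $O(\epsilon^{-2})$ copies thus determine $\chi$ to accuracy $\epsilon$, and

$$1-\chi-o(1)\le1-F\le\tfrac32(1-\chi)+o(1). \tag{8}$$

Huang, Preskill, and Soleimanifar [11] first certified Haar-random targets with single-qubit measurements, losing a factor polynomial in $m$ in the infidelity. Following Ref. [12], Coladangelo, Li, and Slote [13] and Du et al. [14] reduced the loss to a constant, the latter also for random graph states. The constant in Ref. [13] is implicit, and numerics there suggest a value below 5.5. Equation (8) gives the factor $3/2$, both for Haar-random targets (by the same proof) and for outputs of model circuits with about $m^2/2$ gates. The test of Ref. [13] keeps two advantages: its exceptional set is exponentially small, and it needs target amplitudes in only two bases.

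We now turn to the cost of scoring. Existing scalable versions of quantum volume change the statistic [15] or the circuit ensemble [16]. Clifford circuits have been used for cross-entropy benchmarking [17] and as proxies for the fidelity of general circuits [18]. Heaviness is not a low-degree function of the gates, so the design property alone does not let Clifford circuits predict $h$. The score law supplies the missing step.

Call the noise *gate-independent* if it has the following form. The qubits and an environment start in any joint state, and each ideal layer is followed by any channel on both. The state and channels may depend on the pairings, but not on the gates. After $V$, the qubits are read out by a fixed, arbitrary measurement with outcomes in $\{0,1\}^m$. This allows coherent errors, crosstalk, damping, and memory between layers, all of any strength.

> **Algorithm 1.** Estimate the heavy output probability
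>
> **function** EstimateHeavy$(m,d;n_c)$
> 1. $a\gets0$
> 2. **for** $n_c$ repetitions:
>    - $C\gets$ a circuit as in Eq. (1), with every gate a uniformly random Clifford gate
>    - $x\gets$ outcome of executing $C$ layer by layer
>    - $a\gets a+Dp_C(x)-1$
> 3. **return** $\frac12+\frac{\ln2}{2}\,a/n_c$

**Theorem 3.** *Under gate-independent noise, let $h_d$ be the mean heavy output probability of the circuits (1) with Haar-random gates. The output of Algorithm 1 has mean $h_d+o(1)$ and variance at most $[(\ln2)^2/2+o(1)]/n_c$, uniformly over the noise.*

Each $p_C(x)$ is computable in polynomial time [19], and the standard error is at most about $0.49/\sqrt{n_c}$. Within this noise model, the original statistic of Ref. [1] is therefore measurable beyond the reach of classical simulation. Unlike Theorem 1, this result does not cover a transpiler that adapts to the gates.

The proofs have three parts. Appendix A shows that the moments of $\psi$ approach those of a Haar-random state at the rate $2/5$ per layer. Appendix B expands the score in Laguerre polynomials and shows that every term beyond the linear one vanishes in operator norm. Passing from Gaussian vectors to circuits in that step costs a factor $2.46^m$, and square circuits suffice because $2.46<5/2$. Appendices C and D deduce the theorems.

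The weights $3^{-|P|}$ are familiar from averaged second-moment calculations for cross-entropy and classical shadows [7,8,20]. Here they are shown to govern a nonlinear score for all states at once. Appendix A follows the mean-field picture of Brown and Viola [21]. Design times for related circuits are now known up to constant factors [22], but we need the explicit rate, so we include a proof.

**Conclusion:** With its final rotations withheld, the quantum volume test is a fidelity witness with the sharp constants of Table I. Under gate-independent noise, its score can also be measured without exponential simulation. The results are asymptotic. We give no rate for $\epsilon_m$, so they do not yet yield a certificate at a specified width, and small widths can behave differently [23]. Explicit finite-width bounds, and soundness with untrusted detectors, are left open.

## Appendix A: Moments of model circuits

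We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

**Lemma 1.** *Fix $k\ge1$. If $\psi$ is the output of a model circuit of depth $d\ge m-\sqrt m$, then, uniformly in $d$,*

$$\big\|\mathbb E\,\psi^{\otimes k}-\mathbb E_{\rm Haar}\,\psi^{\otimes k}\big\|\le D^{-k}\big(\tfrac25+o(1)\big)^m. \tag{A1}$$

*Proof.* Let $\mathcal V$ be the space of operators on $(\mathbb C^2)^{\otimes k}$, with the Hilbert–Schmidt inner product. Operators on $k$ copies of the register form $\mathcal V^{\otimes m}$. Let $\mathcal S$ be its symmetric subspace, whose dimension $N$ is polynomial in $m$. Every $v\in\mathcal S$ has the expansion

$$v=N\int w^{\otimes m}\langle w^{\otimes m},v\rangle\,dw \tag{A2}$$

over uniformly random unit vectors $w\in\mathcal V$. A permutation $\pi\in S_k$ of the copies gives a unit vector $\hat\pi=2^{-k/2}\pi$, and $|\langle\hat\pi,\hat\tau\rangle|\le1/2$ for $\pi\ne\tau$.

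Averaging conjugation by $G^{\otimes k}$ over $G\in\mathrm{SU}(4)$ gives the orthogonal projector $\mathcal G$ on $\mathcal V\otimes\mathcal V$ whose range is spanned by the $\hat\pi\otimes\hat\pi$. A layer acts as the average $T$, over pairings, of tensor products of $\mathcal G$. Hence $0\le T\le1$, $T$ preserves $\mathcal S$, and $T$ does not increase the trace norm. The Haar average is the projector $\Pi$ onto the span of the $\hat\pi^{\otimes m}$, and $T\Pi=\Pi$.

Fix $\eta\in(0,1/2)$, and then a sufficiently small $\delta>0$ depending on $k$ and $\eta$. Call a quantity *negligible* if it is exponentially small in $m$.

*1. Product vectors.* Suppose $\mathcal G(w\otimes w)=w\otimes w$ for a unit vector $w$. Two-qubit gates are universal, so Schur–Weyl duality gives $w^{\otimes n}\in\operatorname{span}\{\pi^{\otimes n}\}$ for all $n\ge2$. If $w$ were proportional to no $\pi$, we could choose linear functionals $f_\pi$ with $f_\pi(\pi)=0$ and $f_\pi(w)=1$. For $n=2\cdot k!$, the functional $\bigotimes_\pi f_\pi^{\otimes2}$ would then vanish on that span but not on $w^{\otimes n}$. So $w$ is proportional to a permutation.

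Define the disjoint open caps $\mathcal C_\pi=\{w:|\langle\hat\pi,w\rangle|^2>1-\delta\}$. By compactness, $\|\mathcal G(w\otimes w)\|_2$ is bounded away from 1 outside the caps. There is therefore $c>0$ such that

$$\|Tw^{\otimes m}\|_2\le e^{-cm}\qquad\text{for }w\notin\textstyle\bigcup_\pi\mathcal C_\pi. \tag{A3}$$

*2. The first few layers.* A vector $w$ in a cap has operator norm at most $2^{-k/2}+\sqrt\delta$. For $X\in\mathcal S$, Eqs. (A2) and (A3) give

$$\|TX\|_2\le Ne^{-cm}\|X\|_2+N\big(2^{-k/2}+\sqrt\delta\big)^m\|X\|_1 .$$

Iterate this $t$ times, where $t$ is a constant with $e^{-ct}<2^{-k/2}$, and use $\|X\|_2\le\|X\|_1$. For small $\delta$ and large $m$,

$$\|T^tX\|_2\le e^{\eta m}D^{-k/2}\|X\|_1. \tag{A4}$$

*3. One defect.* Fix $\pi$ and split each site as $\mathcal V=\mathbb C\hat\pi\oplus\hat\pi^\perp$. Call a site in the second summand a *defect*. We claim that

$$\|\mathcal G(w\otimes\hat\pi)\|_2^2\le\tfrac15\|w\|_2^2\qquad\text{for }w\perp\hat\pi. \tag{A5}$$

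Left multiplication by $\pi^{-1}$ on both sites is unitary and commutes with $\mathcal G$, so we may take $\pi$ to be the identity. The left side is then $\mathbb E\langle w,\Phi_G^{\otimes k}w\rangle$, where $\Phi_G(X)=\operatorname{Tr}_2[G(X\otimes I/2)G^\dagger]$. In the Pauli basis $\Phi_G=1\oplus A$, where $A$ is a $3\times3$ block of the orthogonal $15\times15$ matrix representing $G$. Thus $\|A\|\le1$, $\mathbb EA=0$, and $\mathbb EA_{ab}^2=1/15$. Since $w$ has no identity component, it suffices to show $\|\mathbb EA^{\otimes j}\|\le1/5$ for $j\ge2$.

Write $A=O_1\operatorname{diag}(a_1,a_2,a_3)O_2$ with $O_1,O_2\in\mathrm{SO}(3)$ and real $a_i$. After a uniformly random cyclic relabeling, each $a_i$ has $|a_i|\le1$ and $\mathbb Ea_i^2=1/5$. The law of $A$ is invariant under rotations on either side. Hence $\mathbb EA^{\otimes j}$ is the compression of $\mathbb E\operatorname{diag}(a)^{\otimes j}$ to the rotation-invariant tensors. Every entry of this diagonal matrix has modulus at most $\mathbb E|a_ia_{i'}|\le1/5$ for some $i,i'$. This proves Eq. (A5).

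*4. Few defects.* Split a symmetric two-site vector as $x=x_0+x_1+x_2$ by its number of defects. The projector $\mathcal G$ fixes $x_0$. Its range is symmetric, so Eq. (A5) gives $\|\mathcal Gx_1\|_2^2\le\frac25\|x_1\|_2^2$. With $r=\frac25(1+\eta)$ and $b=1+1/\eta$,

$$\|\mathcal Gx\|_2^2\le\|x_0\|_2^2+r\|x_1\|_2^2+b\|x_2\|_2^2 .$$

This is an inequality between positive operators on $\operatorname{Sym}^2\mathcal V$, so it survives tensor powers. If $v\in\mathcal S$ has component $v_j$ with exactly $j$ defects, then

$$\langle v,Tv\rangle\le\sum_j\|v_j\|_2^2\;\mathbb E\big[r^{n_1}b^{n_2}\big].$$

Here $n_i$ counts the pairs of a fixed pairing that contain exactly $i$ elements of a uniformly random set of $j$ sites.

For $j\le2\delta m$, reveal this set one site at a time. A new site multiplies the weight by $r$, unless it is idle or is paired with an earlier site. The exception has conditional probability at most $4\delta$ and multiplies the weight by at most $b/r$. For small $\delta$, the expectation is at most $(r+4\delta b/r)^j\le(\frac25+\eta)^j$. So if $v\in\mathcal S$ has at most $2\delta m$ defects,

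$$\langle v,Tv\rangle\le|\langle\hat\pi^{\otimes m},v\rangle|^2+\big(\tfrac25+\eta\big)\|v\|_2^2. \tag{A6}$$

*5. The second eigenvalue.* Let $E_\pi$ and $E'_\pi$ project onto at most $2\delta m$ and at most $4\delta m$ defects relative to $\pi$. A pair without defects is fixed by $\mathcal G$, so $T$ maps the range of $E_\pi$ into that of $E'_\pi$. For $\pi\ne\tau$, summing over sets of defects gives

$$\|E'_\pi E'_\tau\|\le2^{-(1-8\delta)m}\Big[\sum_{j\le4\delta m}\binom mj\Big]^2,$$

which is negligible for small $\delta$.

Let $v\in\mathcal S$ be a unit eigenvector of $T$ with $\Pi v=0$ and eigenvalue $\lambda\ge2/5$. By Eq. (A3), $\langle w^{\otimes m},v\rangle=\lambda^{-1}\langle Tw^{\otimes m},v\rangle$ is negligible outside the caps. For $w\in\mathcal C_\pi$, the vector $(1-E_\pi)w^{\otimes m}$ is negligible by the binomial tail bound. So $v$ differs negligibly from $\sum_\pi v_\pi$, where

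$$v_\pi=NE_\pi\int_{\mathcal C_\pi}w^{\otimes m}\langle w^{\otimes m},v\rangle\,dw\in\mathcal S,\qquad\|v_\pi\|_2\le N.$$

For $\pi\ne\tau$, the products $\langle v_\pi,v_\tau\rangle$, $\langle v_\pi,Tv_\tau\rangle$, and $\langle\hat\pi^{\otimes m},v_\tau\rangle$ are negligible. Since $\Pi v=0$, so is $\langle\hat\pi^{\otimes m},v_\pi\rangle$. Summing Eq. (A6) over $\pi$ gives $\lambda\le\frac25+\eta+o(1)$. Hence $T-\Pi$ has norm at most $\frac25+2\eta$ on $\mathcal S$ for large $m$.

*6. Conclusion.* Let $X=|0\rangle\langle0|^{\otimes k}$, so that the difference in Eq. (A1) is $(T^d-\Pi)X\in\mathcal S$. Its operator norm is its largest overlap with an operator $Y$ having $\|Y\|_1\le1$. Averaging over permutations of the sites, we may take $Y\in\mathcal S$. By Eq. (A4),

$$|\langle Y,(T^d-\Pi)X\rangle|=|\langle T^tY,(T-\Pi)^{d-2t}T^tX\rangle|\le D^{-k}e^{2\eta m}\big(\tfrac25+2\eta\big)^{d-2t}.$$

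Since $\eta$ can be arbitrarily small, the lemma follows. ∎

## Appendix B: Score operators

Let $|\theta\rangle$ be a product of $m$ independent Haar-random qubit states, with projector $\theta$. For $y\in\{0,1\}^m$, obtain $\theta^y$ by replacing each factor with $y_i=1$ by the orthogonal state. The case $y\ne0$ is needed only for readout errors. Let $L_n$ be the Laguerre polynomials, so that $L_0=1$, $L_1=1-z$, and $L_2=1-2z+z^2/2$. For $g\in\mathbb C^D$ define

$$A_n^y=D\int L_n\big(|\langle\theta|g\rangle|^2\big)\,\theta^y\,d\theta .$$

Let $\mathcal N_r$ be the qubit map that fixes $I$ and multiplies traceless matrices by $r$. Define

$$K=-A_1^0=\mathcal N_{1/3}^{\otimes m}(gg^\dagger-I),\qquad J=\frac1D\sum_P9^{-|P|}Pgg^\dagger P=\big(\tfrac23\big)^m\mathcal N_{2/3}^{\otimes m}(gg^\dagger).$$

**Lemma 2.** *Let $\psi$ be as in Lemma 1 and $g=\sqrt D|\psi\rangle$. As $m\to\infty$:*

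*(a) $\max_y\mathbb E\|A_n^y\|\to0$ for each $n\ge2$;*

*(b) $\mathbb E\|K^2-J\|\to0$;*

*(c) $\mathbb E\sum_{P\ne Q}9^{-|P|-|Q|}|\langle\psi|PQ|\psi\rangle|^2\to0$.*

*Proof.* We first take $g$ Gaussian, then replace its direction by $\psi$, and finally fix its length.

*1. Higher terms for a Gaussian vector.* Let $g$ have independent standard complex Gaussian entries, and put $a(\theta)=\langle\theta|g\rangle$. Then $L_n(|a|^2)$ is $(-1)^n/n!$ times the Wick product of $a^n\bar a^n$. The mean of a product of Wick products is a sum over pairings of the $a$'s with the $\bar a$'s in which no factor is paired with itself [24]. In particular,

$$\mathbb E\,L_n(|a(\theta)|^2)L_n(|a(\theta')|^2)=|\langle\theta|\theta'\rangle|^{2n}.$$

The squared overlap of two random qubit states is uniform on $[0,1]$, and is unchanged when both are flipped. Therefore

$$\mathbb E\operatorname{Tr}(A_n^y)^2=\Big(\frac4{n+2}\Big)^m, \tag{B1}$$

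which tends to zero for $n\ge3$.

For $n=2$ we use the fourth power. Each pairing in $\mathbb E\operatorname{Tr}(A_2^y)^4$ defines a loopless 4-regular multigraph on four vertices. Opposite edges have equal multiplicities $\alpha,\beta,\gamma$, with $\alpha+\beta+\gamma=4$. Let $t_{ij}$ be the moduli of the overlaps of four independent random qubit states, and put $\xi_1=t_{12}t_{34}$, $\xi_2=t_{23}t_{41}$, and $\xi_3=t_{13}t_{24}$. The contribution of the pairing has modulus at most

$$\big(16\,\mathbb E\,\xi_1^{\alpha+1}\xi_2^{\beta+1}\xi_3^\gamma\big)^m .$$

The exponents sum to 6, and $\mathbb E\xi_i^6=1/16$. The weighted arithmetic–geometric mean inequality bounds the base by 1. The bound is strict because $\xi_1\ne\xi_2$ with positive probability. There are finitely many pairings, so

$$\max_y\mathbb E\operatorname{Tr}(A_2^y)^4\to0. \tag{B2}$$

*2. The linear term for a Gaussian vector.* By Wick's formula, $\mathbb E(gg^\dagger-I)^{\otimes k}$ is the sum of $\pi^{\otimes m}$ over the $\pi\in S_k$ without fixed points. Hence $\mathbb E\operatorname{Tr}K^4=\sum_\pi v(\pi)^m$, where $v(\pi)=\operatorname{Tr}[c\,\mathcal N_{1/3}^{\otimes4}(\pi)]$ and $c$ is the cyclic shift of four qubits.

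Put $e_{ij}=\vec\sigma_i\cdot\vec\sigma_j$ and $e_{ijk}=\vec\sigma_i\cdot(\vec\sigma_j\times\vec\sigma_k)$. A transposition equals $(1+e_{ij})/2$ and, for one choice of orientation,

$$8c=1+\sum_{i<j}e_{ij}+\mathrm i\sum_{i<j<k}e_{ijk}+e_{12}e_{34}-e_{13}e_{24}+e_{14}e_{23}.$$

In the normalized trace, $e_{ij}$, $e_{ijk}$, and $e_{ij}e_{kl}$ have squared norms 3, 6, and 9. Distinct terms of the last kind have inner product 3, and all other distinct terms are orthogonal. The table lists the contribution of each Pauli weight $w$ to $\operatorname{Tr}(c\pi)$. Multiplying by $3^{-w}$ and summing gives $v(\pi)$.

| $\pi$ | Number | Weights $0,2,3,4$ | $v(\pi)$ |
|---|---|---|---|
| $c^{-1}$ | 1 | $(1,18,24,21)/4$ | $28/27$ |
| $c$ | 1 | $(1,18,-24,21)/4$ | $16/27$ |
| other 4-cycles | 4 | $(1,18,0,-3)/4$ | $20/27$ |
| $(12)(34)$, $(14)(23)$ | 2 | $(1,6,0,9)/2$ | $8/9$ |
| $(13)(24)$ | 1 | $(1,6,0,-3)/2$ | $22/27$ |

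Similarly, $\mathbb E\operatorname{Tr}K^2=(4/3)^m$ and $\mathbb EJ=(2/3)^mI$. The two 3-cycles are $(1+e_{12}+e_{13}+e_{23}\pm\mathrm ie_{123})/4$. Their one-qubit factors in $\mathbb E\operatorname{Tr}K^2(J-\mathbb EJ)$ are $\frac13(1+\frac53\pm\frac49)$. Thus

$$\mathbb E\operatorname{Tr}K^2J=(\tfrac89)^m+(\tfrac{28}{27})^m+(\tfrac{20}{27})^m,\qquad \mathbb E\operatorname{Tr}J^2=(\tfrac89)^m+(\tfrac{28}{27})^m .$$

The growing terms cancel, leaving

$$\mathbb E\operatorname{Tr}(K^2-J)^2=(\tfrac89)^m+(\tfrac{22}{27})^m+2(\tfrac{20}{27})^m+(\tfrac{16}{27})^m\to0. \tag{B3}$$

*3. Transfer to model circuits.* Let $g'=R|\psi\rangle$, where $R$ is independent of $\psi$ and has the law of the length of the Gaussian vector. If $\psi$ were Haar-random, $g'$ would be Gaussian. Each trace in Eqs. (B1)–(B3) is a fixed linear combination of terms

$$\operatorname{Tr}\big[(g'g'^\dagger)^{\otimes k}\,O_1\otimes\dots\otimes O_m\big],$$

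where $k$ is bounded and $O_i$ acts on the $k$ copies of qubit $i$. We show that in every term

$$\|O_i\|_1\le2.46. \tag{B4}$$

Since $\mathbb ER^{2k}=(1+o(1))D^k$, Lemma 1 then shows that each mean differs from its Gaussian value by at most $(0.984+o(1))^m$.

In the rest of this step, the $\theta_i$ are one-qubit projectors. For Eq. (B1), the local operator is

$$4\iint\operatorname{Tr}(\theta_1\theta_2)\,\theta_1^{\otimes n_1}\otimes\theta_2^{\otimes n_2}\,d\theta_1d\theta_2,$$

which is positive with trace 2.

For Eq. (B2), it is $O=\operatorname{Tr}_0(b_1b_2b_3b_4)$, or $O^\dagger$ on a flipped qubit. Here $b_i=2\int\theta\otimes\theta^{\otimes n_i}d\theta$ acts on a shared qubit $0$ and on $n_i\le2$ further qubits of its own. It is supported where those $n_i$ qubits are symmetric. On that subspace

$$b_i=\frac{1+\vec\sigma_0\cdot\vec S_i}{n_i+1},$$

where $\vec S_i$ is the spin-$n_i/2$ angular momentum divided by $1+n_i/2$. The components of $\vec S_i$ are traceless and orthogonal. Their normalized squared norm is $u_i=n_i/(3n_i+6)$, which is $0$, $1/9$, or $1/6$.

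Let $q=\prod_i(n_i+1)$. Expanding $O$, only products of Pauli matrices on qubit $0$ that are proportional to $I$ contribute. This gives

$$\|O\|_1^2\le q\|O\|_2^2=\prod_{i=1}^4(1+3u_i)+3\prod_{i=1}^4(1-u_i). \tag{B5}$$

The right side has nonnegative coefficients as a polynomial in the $u_i$. Unless every $n_i=2$, it is at most $\frac92+\frac{125}{81}<2.46^2$.

If every $n_i=2$, then $q=81$ and $q\|O\|_2^2=703/108$. The operator $O$ commutes with collective rotations. It is therefore block diagonal in total spin, and scalar on the unique spin-4 subspace, of dimension 9. The highest-weight vector gives the scalar as $\operatorname{Tr}(1+\sigma_z/2)^4/81=41/648$. Applying Cauchy–Schwarz only to the other 72 dimensions,

$$\|O\|_1\le\frac{41}{72}+\sqrt{\frac89\Big(\frac{703}{108}-\frac{1681}{576}\Big)}<2.36 .$$

For Eq. (B3), expand in $M=K+I$ and $J$. The terms $\operatorname{Tr}M^j$ are covered above, with $n_i\in\{0,1\}$. A factor $J$ corresponds to $b_i=\frac23\cdot\frac12(1+\frac23\vec\sigma_0\cdot\vec\sigma_i)$. So Eq. (B5) applies with $u_i=4/9$ and an extra factor $4/9$ on the right for each $J$. It gives $\|O\|_1^2<3$ for $\operatorname{Tr}M^jJ$ with $j\le2$, and $\|O\|_1^2<2$ for $\operatorname{Tr}J^2$. This proves Eq. (B4).

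Consequently, for $g'$ the means in Eq. (B1) with $n\ge3$ and in Eqs. (B2) and (B3) tend to zero, uniformly in $y$. In particular, (a) and (b) hold for $g'$.

*4. Fixing the length.* We have $L_1\le1$ and $2L_2+2L_1+5=(z-3)^2\ge0$. Hence $\|A_1^y\|\le\frac52+\|A_2^y\|$, and $\mathbb E\|A_1^y(g')\|^4$ is bounded uniformly in $y$ and $m$.

Put $\kappa=D/R^2$, so that $g=\sqrt\kappa\,g'$. The event $|\kappa-1|\le1/m$ is independent of $\psi$ and has probability tending to one. On this event use

$$L_n(\kappa z)=\sum_{j=0}^n\binom nj\kappa^j(1-\kappa)^{n-j}L_j(z),\qquad K(g)=\kappa K(g')+(\kappa-1)I,\qquad J(g)=\kappa J(g').$$

Every term containing a factor $1-\kappa$ contributes $O(1/m)$ to the expected norms. This gives (a) and (b) for $g$.

Finally, the sum in (c) equals $\operatorname{Tr}J(g)^2-(28/27)^m$. Its Haar average is at most $(4/3)^{2m}/(D+1)\le(8/9)^m$. Lemma 1 and Eq. (B4) transfer this bound to model circuits, up to $o(1)$. ∎

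## Appendix C: The heavy output probability

**Lemma 3.** *Let $\nu_m$ be probability measures on $[0,\infty)$ with finite moments, such that $\int L_n\,d\nu_m\to0$ for every $n\ge2$. Put $\chi_m=\int z\,d\nu_m-1$. Then the distance from $\chi_m$ to $[0,1]$ tends to zero, the variance of $\nu_m$ is at most $2+o(1)$, and*

$$\sup_{t\ge0}\big|\nu_m((t,\infty))-(1+\chi_mt)e^{-t}\big|\to0 .$$

*Proof.* The identity $z^n=n!\sum_j(-1)^j\binom njL_j(z)$ gives $\int z^nd\nu_m=n!(1+n\chi_m)+o(1)$. The variance is therefore $2-(1-\chi_m)^2+o(1)$. It is nonnegative, so $\chi_m$ is bounded.

Every subsequence has a further subsequence along which $\chi_m\to\chi$ and $\nu_m$ converges weakly to a probability measure $\nu$. Each moment is bounded in $m$, so $\nu$ has moments $n!(1+n\chi)$. Its moment generating function is finite near zero and agrees there with that of the signed density $(1-\chi+\chi z)e^{-z}$. So $\nu$ has this density, and positivity forces $0\le\chi\le1$. Its tail $(1+\chi t)e^{-t}$ is continuous, which makes the convergence of the tails uniform. ∎

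*The median.* Let $Y_n=D^{-1}\sum_x(Dp_C(x))^n$. For fixed $V$, both $Y_n$ and $Y_n^2$ have the form $D^k\operatorname{Tr}(\varphi^{\otimes k}Y)$ with $\|Y\|_1=1$, where $\varphi$ is the output of $WU$. Their Haar averages tend to $n!$ and $(n!)^2$. By Lemma 1, $Y_n\to n!$ in probability. By the method of moments, the empirical law of the numbers $Dp_C(x)$ tends to the exponential law in probability. Hence

$$Dp_{med}\to\ln2\quad\text{in probability over }C. \tag{C1}$$

*Proof of Theorem 2.* Take $s=0$. Consider the quantities in Lemma 2 with $y=0$, together with $\Pr_V[|Dp_{med}-\ln2|>1/j]$ for $j=1,2,\dots$. These are countably many nonnegative functions of $U$ whose means tend to zero. By Markov's inequality and a diagonal argument, there are sets $\mathcal U_m$ of probability $1-o(1)$ on which each tends to zero uniformly.

Choose any $U_m\in\mathcal U_m$ and any states $\rho_m$. For each $x$, the vector $V^\dagger|x\rangle$ has the law of $|\theta\rangle$. Therefore

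$$\mathbb E\,L_n(z)=\operatorname{Tr}(\rho_mA_n^0),\qquad\chi=\operatorname{Tr}(\rho_mK).$$

Lemma 3 gives the tail law and the variance bound along this sequence. The law of $V$ does not depend on $\rho_m$, so for each $j$,

$$\Pr[z>\ln2+1/j]-o(1)\le h\le\Pr[z>\ln2-1/j]+o(1).$$

Hence $h=(1+\chi\ln2)/2+o(1)$. The sequences were arbitrary, so all three errors vanish uniformly over $U\in\mathcal U_m$ and over $\rho$. ∎

*Proof of Theorem 1.* First take $s=0$. The argument above shows that, uniformly on $\mathcal U_m$,

$$\big\|\Omega_U-\tfrac12I-\tfrac{\ln2}2K\big\|\to0,\qquad K\ge-o(1)I. \tag{C2}$$

The second statement is the bound $\chi\ge-o(1)$ of Lemma 3, applied to a lowest eigenvector of $K$.

Let $B$ be the matrix with columns $3^{-|P|}P|\psi\rangle$, and let $\Lambda=\operatorname{diag}(3^{-|P|})$. Then $J=BB^\dagger$, and Lemma 2(c) gives $\|B^\dagger B-\Lambda^2\|\to0$ on $\mathcal U_m$. Fix $\ell$, let $E_\ell$ project onto the coordinates with $|P|\le\ell$, and put

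$$K_\ell=\sum_{|P|\le\ell}3^{-|P|}P\psi P=B\Lambda^{-1}E_\ell B^\dagger .$$

Then $\|K_\ell^2-BE_\ell B^\dagger\|\to0$, while

$$\|J-BE_\ell B^\dagger\|=\|(1-E_\ell)B^\dagger B(1-E_\ell)\|\le9^{-\ell-1}+o(1).$$

With Lemma 2(b), this gives $\|K^2-K_\ell^2\|\le9^{-\ell-1}+o(1)$. Positive matrices satisfy $\|\sqrt X-\sqrt Y\|\le\|X-Y\|^{1/2}$ [25], and $\|K-\sqrt{K^2}\|\to0$ by Eq. (C2). So on $\mathcal U_m$,

$$\|K-K_\ell\|\le3^{-\ell-1}+o(1). \tag{C3}$$

Let $\Gamma_\ell$ be the Gram matrix of the vectors $P|\psi\rangle$ with $|P|\le\ell$. Lemma 2(c) gives $\mathbb E\|\Gamma_\ell-I\|^2\to0$ for fixed $\ell$. For any real coefficients $c_P$,

$$\Big\|\sum_{|P|\le\ell}c_PP\psi P\Big\|\le\|\Gamma_\ell\|\max_P|c_P|. \tag{C4}$$

Since also $0\le\Omega_U\le I$, circuits outside $\mathcal U_m$ contribute $o(1)$ to the mean in Eq. (4). Equations (C2) and (C3) thus bound that mean by $3^{-\ell-1}+o(1)$, which proves Eq. (4) for $s=0$.

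Now let $s\ge1$. Then $\Omega_U=\mathbb E_WW^\dagger\Omega^{(0)}_{WU}W$, where $\Omega^{(0)}$ is the test operator for $s=0$. Apply the case just proved to $WU$. By convexity of the norm, up to a mean error of $3^{-\ell-1}+o(1)$, the operator $\Omega_U-I/2$ equals $(\ln2)/2$ times

$$\sum_{|P|\le\ell}3^{-|P|}\,\mathbb E_W(W^\dagger PW)\psi(W^\dagger PW)=\sum_Qc_QQ\psi Q,\qquad c_Q=\sum_{|P|\le\ell}3^{-|P|}\Pr[Q\to P].$$

Here $\Pr[Q\to P]$ refers to $s$ steps of the symmetric Markov chain that draws a pairing and replaces each nonidentity pair by a uniformly random one of the 15 nonidentity pairs. The identity follows by applying $\mathbb E(G^\dagger PG)^{\otimes2}=\frac1{15}\sum_{Q\ne I}Q^{\otimes2}$, valid for two-qubit $P\ne I$, to each gate.

A step changes the weight by at most a factor of two, so $c_Q=0$ for $|Q|>2^s\ell$. For the other strings, with probability $1-O(1/m)$, no nonidentity factor is ever idle or paired with another. Each factor then independently becomes one factor with probability $6/15$, or two with probability $9/15$. This branching process has generating function $(2\lambda+3\lambda^2)/5$, so

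$$\sum_P3^{-|P|}\Pr[Q\to P]=\lambda_s^{|Q|}+O(1/m).$$

Therefore $c_Q$ differs from $\lambda_s^{|Q|}\mathbf 1_{|Q|\le\ell}$ by at most $3^{-\ell-1}+O(1/m)$. Lemma 2 applies to $U$ because $d-s\ge m-\sqrt m$ for large $m$. Equation (C4), with $2^s\ell$ in place of $\ell$, completes the proof of Eq. (4).

For Eq. (5), let $\ell$ grow slowly enough with $m$ that $\ell\le\sqrt m$, and that both $\|\Gamma_\ell-I\|$ and the norm in Eq. (4) tend to zero in probability. The bounds follow from

$$\psi\le\sum_{|P|\le\ell}\lambda_s^{|P|}P\psi P\le(1-\lambda_s)\psi+\lambda_s\|\Gamma_\ell\|I .$$

Let $P_1$ be a Pauli string of weight one. In the states $\psi$, $P_1\psi P_1$, and $I/D$, the middle operator has mean $1$, $\lambda_s$, and $0$, up to $o(1)$. The last two states have fidelity $o(1)$. Mixing $\psi$ with $P_1\psi P_1$ attains the upper bound, and mixing it with $I/D$ attains the lower bound. ∎

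## Appendix D: Clifford circuits

We prove Theorem 3. Take $s=0$, and let $q_C(x)$ be the observed distribution. Fix the pairings. Gate independence makes $q_C(x)$ linear in each gate and in its conjugate. Hence $\sum_xq_C(x)(Dp_C(x))^n$ has degree $n+1$ in each. The one- and two-qubit Clifford groups are unitary 3-designs [10], so $\mathbb Ez$ and $\mathbb Ez^2$ are the same for Clifford gates and Haar-random gates. It remains to treat Haar-random gates, with all means now taken over the circuit as well.

Let $\rho_U$ be the state of the qubits before $V$, and let $\{M_x\}$ be the readout. The law of $V$ is unchanged by $V\mapsto X^aZ^bV$, for any $a,b\in\{0,1\}^m$. This substitution shifts the argument of $p_C$ by $a$. Averaging over $a$ and $b$ therefore replaces $M_x$, in the law of $z$, by

$$\mathbb E_{a,b}\,Z^bX^aM_{x\oplus a}X^aZ^b=\sum_y\mu(y)\,|x\oplus y\rangle\langle x\oplus y|,\qquad\mu(y)=\frac1D\sum_a\langle a\oplus y|M_a|a\oplus y\rangle .$$

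Here $\mu$ is a probability distribution that does not depend on the circuit. For every $n\ge2$, Lemma 2(a) gives

$$|\mathbb E\,L_n(z)|=\Big|\sum_y\mu(y)\,\mathbb E_U\operatorname{Tr}(\rho_UA_n^y)\Big|\le\max_y\mathbb E\|A_n^y\|\to0 .$$

The bound does not involve the noise, so Lemma 3 applies along any sequence of noise models. Together with Eq. (C1), it gives, uniformly over the noise,

$$h_d=\tfrac12+\tfrac{\ln2}2(\mathbb Ez-1)+o(1),\qquad\operatorname{Var}z\le2+o(1).$$

Algorithm 1 averages $n_c$ independent scores with this same mean and variance. ∎

## References

[1] A. W. Cross, L. S. Bishop, S. Sheldon, P. D. Nation, and J. M. Gambetta, "Validating quantum computers using randomized model circuits," arXiv:1811.12926.

[2] S. Aaronson and L. Chen, "Complexity-theoretic foundations of quantum supremacy experiments," arXiv:1612.05903.

[3] C. H. Baldwin, K. Mayer, N. C. Brown, C. Ryan-Anderson, and D. Hayes, "Re-examining the quantum volume test," arXiv:2110.14808.

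[4] T. Proctor et al., "Benchmarking the computational power of quantum computers," arXiv:2609.12146.

[5] N. Samos Sáenz de Buruaga et al., "Fidelity decay and error accumulation in random quantum circuits," arXiv:2404.11444.

[6] A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brandão, "Random quantum circuits transform local noise into global white noise," arXiv:2111.14907.

[7] X. Gao et al., "Limitations of linear cross-entropy as a measure for quantum advantage," arXiv:2112.01657.

[8] B. Ware et al., "A sharp phase transition in linear cross-entropy benchmarking," arXiv:2305.04954.

[9] F. Arute et al., Nature **574**, 505 (2019), supplementary information.

[10] Z. Webb, Quantum Inf. Comput. **16**, 1379 (2016); H. Zhu, Phys. Rev. A **96**, 062336 (2017).

[11] H.-Y. Huang, J. Preskill, and M. Soleimanifar, "Certifying almost all quantum states with few single-qubit measurements," arXiv:2404.07281.

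[12] A. Coladangelo, J. Li, J. Slote, and E. Wu, "The power of two bases," arXiv:2602.11616.

[13] A. Coladangelo, J. Li, and J. Slote, "Robust quantum state certification and uncertainty principles for total influence," arXiv:2607.27184.

[14] Z. Du et al., "Certifying localizable quantum properties with constant sample complexity" (2025), in the updated version described in Ref. [13].

[15] J. Hines and T. Proctor, "Scalable full-stack benchmarks for quantum computers," arXiv:2312.14107.

[16] R. Bistroń, M. Rudziński, R. Kukulski, and K. Życzkowski, "Benchmarking quantum devices beyond classical capabilities," arXiv:2502.02575.

[17] J. Chen, D. Ding, C. Huang, and L. Kong, "Linear cross entropy benchmarking with Clifford circuits," arXiv:2206.08293.

[18] S. Merkel et al., "When Clifford benchmarks are sufficient," arXiv:2503.05943.

[19] S. Aaronson and D. Gottesman, Phys. Rev. A **70**, 052328 (2004).

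[20] R. Cioli, E. Ercolessi, M. Ippoliti, X. Turkeshi, and L. Piroli, "Approximate inverse measurement channel for shallow shadows," arXiv:2407.11813.

[21] W. G. Brown and L. Viola, "Convergence rates for arbitrary statistical moments of random quantum circuits," arXiv:0910.0913.

[22] Z. Li, "Unstructured random circuits form unitary designs quickly," arXiv:2612.28380.

[23] E. Pelofske and S. Eidenbenz, "Entanglement negativity in noisy quantum volume sampling," arXiv:2608.13654.

[24] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 3.

[25] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem X.1.1.
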